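\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal communication cost of classically simulating a quantum channel
with subsequent rank-$1$ or $k$-outcome measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The transmission of $n$ qubits, followed by the measurement of a rank-$1$
projector, can be simulated exactly with shared randomness and a classical
message of finite average length. The best published bounds on this length
are $2^n-1$, given by Montina's argument and the recently proved complex
double cap conjecture, and $O(n2^n)$. We show that the optimal length lies
between $2^{n+1}-O(n^2)$ and $2^{n+1}+O(n)$. Thus, the double cap bound is
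asymptotically one half of the true cost. For general measurements with a
fixed number $k$ of outcomes, we show that the optimal length is
$[k\log_2k-(k-1)\log_2(k-1)+o(1)]\,2^n$. No conjecture is used.
\end{abstract}
\maketitle

A pure quantum state is specified by continuous parameters, but a receiver
who measures it sees just one outcome. A classical imitation of a quantum
channel therefore does not have to deliver the state. It only has to let the
receiver draw that outcome with the right probability. For a qubit, a finite
average communication is enough~\cite{cerf}, and in fact two bits suffice in
every run if the parties share random variables~\cite{toner,renner}. This
does not extend to larger systems. De Gois, Santos and Vieira proved that no
message of bounded length works in dimension four or more~\cite{degois}.
Castellano, Sekatski and Brunner showed that even the mean size of the
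alphabet must be infinite, and that this already happens when the receiver
measures a single rank-$1$ projector~\cite{castellano}. For two or more
qubits, the quantity left to determine is the average number of bits.

Brassard, Cleve and Tapp proved that the cost of an exact simulation is
exponential in the number $n$ of qubits~\cite{brassard}. Montina then gave a
geometric argument that involves only the two-outcome measurement of a
rank-$1$ projector~\cite{montina}. It yields the asymptotic lower bound
$0.293\times2^n$, and the bound $2^n-1$ if a complex version of the double
cap conjecture holds. The real conjecture has now been proved by Ibiapina
{\it et al.}~\cite{ibiapina}, and the complex one by Nowicki and
Eve~\cite{nowicki}, whose work we know through the account in
Ref.~\cite{glazyrin}. To our knowledge, $2^n-1$ is still the best lower bound
on the average cost in this scenario; the bounds obtained for it by convex
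duality in Ref.~\cite{wolf} are weaker in high dimension. On the other side,
a two-way protocol with finite average cost was given in Ref.~\cite{massar},
and a one-way protocol with average cost $O(n2^n)$ in
Ref.~\cite{castellano}.

In this article, we close the gap by proving that the optimal average cost
in Montina's scenario is $2^{n+1}$, up to an additive term $O(n^2)$. Both
the lower bound and the protocol come from the following picture. Let
$N=2^n$, and suppose that a message confines the state to a cap of angular
radius $r$. This takes about $N\log_2(1+1/\tau)$ bits, with $\tau=\tan^2r$.
The receiver may report the outcome $|\phi\rangle$ only if no state in the
cap is orthogonal to $|\phi\rangle$. In high dimension, this condition
typically holds just when the Born probability $t$ of the outcome exceeds
$\tau$. Hence $\tau$ must be smaller than $t$ with probability at least $t$.
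The case $t=1$ is the double cap bound. Imposing the condition for all $t$,
the cheapest choice is a uniformly distributed $\tau$, whose cost is
\be\label{idea}
N\int_0^1\log_2\left(1+\frac1\tau\right)d\tau=2N.
\ee
To turn this picture into a proof, we show that sets other than caps do
essentially no better, and that the error of a protocol based on caps can be
removed almost for free. The method also gives the optimal leading term for
any fixed number of outcomes, and for a related simulation of entanglement.

Let us begin with the geometry. We denote by $S$ the unit sphere of
$\mathbb C^N$ and by $\sigma$ its uniform probability measure, and we set
$m=N-1$. The dimension $N$ can be any sufficiently large integer. The
complex cap $\{x:|\langle e|x\rangle|^2\ge1-s\}$ has measure $s^m$. By a set
of rays we mean a Borel subset of $S$ invariant under multiplication by
phases. For a set of rays $A$, let $A^\circ$ be the set of $\phi\in S$ such
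that $A$ has measure zero in the unit sphere of the hyperplane $\phi^\perp$.

{\bf Lemma 1.} {\it Every set of rays $A$ satisfies
$\sigma(A)^{1/m}+\sigma(A^\circ)^{1/m}\le1$.}

This is the two-set form of the complex double cap theorem, and we claim no
novelty for it. The real analogue is the main result of
Ref.~\cite{ibiapina}; for complex spaces see Ref.~\cite{nowicki}. We include
a proof of the form that we need. It uses the paired deformations and second
variations of Ref.~\cite{ibiapina}, arranged as a maximum principle.

{\bf Proof.} Put $B=A^\circ$. The invariant measure on orthogonal pairs
gives no weight to $A\times B$. As in Ref.~\cite{decorte}, it follows that a
density point $x$ of $A$ is never orthogonal to a density point $y$ of $B$.
Indeed, a unitary $U$ drawn from a small ball around the identity satisfies
$Ux\in A$ and $Uy\in B$ with positive probability. By the Lebesgue density
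theorem and inner regularity, it is enough to treat two compact sets of rays
$A,B$ such that $|\langle x|y\rangle|\ge\gamma>0$ on $A\times B$.

For an invertible matrix $T$, let $TA$ be the set of normalized vectors
$Tx$ with $x\in A$. Define
\be
a(T)=\sigma(TA),\qquad b(T)=\sigma\big((T^\dagger)^{-1}B\big),\qquad
h(T)=\frac{\tr TT^\dagger}{|\det T|^{2/N}},
\ee
and put $\alpha=a^{1/m}$, $\beta=b^{1/m}$. These functions do not change if
$T$ is multiplied by a scalar. Suppose that $\alpha+\beta=1+2\Delta$ at the
identity, with $\Delta>0$. Let $D$ be the set of $T$ with $\det T=1$ and
$\alpha+\beta\ge1+\Delta$. On $D$ we have $\alpha,\beta\ge\Delta$.

The set $D$ is compact. Indeed, unit vectors $x\in TA$ and
$y\in(T^\dagger)^{-1}B$ satisfy $\|T^{-1}x\|\,\|T^\dagger y\|\le1/\gamma$.
For independent uniform $x$ and $y$, the probability of this inequality
tends to zero as $\|T\|\,\|T^{-1}\|\to\infty$, and so does $ab$. Therefore,
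for small $\kappa>0$, the maximum of $\alpha+\beta+\kappa h$ on $D$ is
attained at a point with $\alpha+\beta>1+\Delta$. This point is a local
maximum among all invertible matrices.

For a Hermitian $H$, consider derivatives at $\theta=0$ along the curve
$e^{-\theta H/2}T$. The projective Jacobian gives
\be
a(e^{-\theta H/2}T)=\int_{TA}e^{-\theta\tr H}
\langle x|e^{-\theta H}|x\rangle^{-N}d\sigma(x).
\ee
The same formula holds for $b$, with $-H$ in place of $H$ and
$(T^\dagger)^{-1}B$ in place of $TA$. Writing
$\langle H\rangle=\langle x|H|x\rangle$, the first two derivatives of the
integrand are
\be\label{derivs}
N\langle H\rangle-\tr H,\qquad
(N\langle H\rangle-\tr H)^2-N\langle H^2\rangle+N\langle H\rangle^2 .
\ee
Let $e,f_1,\dots,f_m$ be an orthonormal basis. Take
$H_0=|e\rangle\langle e|$, and let $H_1,\dots,H_{2m}$ be the matrices
$(|e\rangle\langle f|+|f\rangle\langle e|)/2$ with $f=f_l$ or $f=if_l$.
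Denote the corresponding derivatives by $\partial_j$. With
$\chi=|\langle e|x\rangle|^2$, we have
\be\label{sums}
\sum_{j\ge1}\langle H_j\rangle^2=\chi(1-\chi),\qquad
\sum_{j\ge1}H_j^2=\frac12+\frac{m-1}2H_0 .
\ee
Thus, the second derivatives in Eq.~(\ref{derivs}), summed over $j\ge0$,
give $\frac{m-1}2(N\chi-1)$. The operator
${\cal L}=\sum_{j\ge0}\partial_j^2+\frac{m-1}2\partial_0$ therefore
satisfies
\be\label{Lab}
{\cal L}a=(m-1)\partial_0a,\qquad{\cal L}b=0,\qquad{\cal L}h\ge h/2\ge N/2.
\ee
For the last relation, put $R=TT^\dagger/|\det T|^{2/N}$. Along the curve,
$h$ equals $\tr[e^{-\theta(H-\tr H/N)}R]$. Hence $\partial_0^2h\ge0$ and
$\partial_0h\ge-\langle e|R|e\rangle$, while Eq.~(\ref{sums}) gives
$\sum_{j\ge1}\partial_j^2h=h/2+\frac{m-1}2\langle e|R|e\rangle$.

At the local maximum, choose $e$ as an eigenvector for the largest
eigenvalue of the traceless matrix
$\int_{TA}(N|x\rangle\langle x|-1)d\sigma$. Then $\partial_ja=0$ for
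$j\ge1$, and $\partial_0a=\int_{TA}(N\chi-1)d\sigma\ge0$. Among sets of
measure $a$, this integral is largest for the cap around $e$, where it equals
$ma(1-\alpha)$. So $\mu=\partial_0\alpha$ lies in $[0,\alpha(1-\alpha)]$.
Stationarity gives $\partial_j\beta=-\partial_j\alpha-\kappa\partial_jh$.
By Eq.~(\ref{Lab}) and the chain rule,
\begin{align}
0&\ge{\cal L}(\alpha+\beta+\kappa h)
=(m-1)\Big[\mu-\frac{\mu^2}\alpha-\frac1\beta\sum_j(\partial_j\beta)^2\Big]
+\kappa{\cal L}h\nonumber\\
&\ge(m-1)\mu\Big[1-\frac\mu\alpha-\frac\mu\beta-O(\kappa)\Big]
+\frac{\kappa N}2-O(\kappa^2),
\end{align}
with error terms uniform on $D$. But
$1-\mu/\alpha-\mu/\beta\ge\alpha(\alpha+\beta-1)/\beta\ge\Delta^2$. The last
line is thus positive for small $\kappa$, a contradiction. $\square$

We also need to know how often a vector at a given angle from a point of $A$
falls in $A^\circ$. Let $x$ be uniform in $A$, let $\xi$ be uniform among
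the unit vectors with $\re\langle x|\xi\rangle=0$, and define
\be\label{yt}
y_t=\sqrt t\,x+\sqrt{1-t}\,\xi,\qquad G_A(t)=\Pr(y_t\in A^\circ).
\ee
We use the rearrangement inequality of Baernstein and
Taylor~\cite{baernstein}, which was applied to a similar question in
Ref.~\cite{barnes}. It states that, for a nonnegative nondecreasing function
$J$, the integral $\int_A\int_BJ(\re\langle x|y\rangle)\,d\sigma\,d\sigma$
does not decrease when $A$ and $B$ are replaced by concentric real caps of
the same measures. A real cap is a set of the form
$\{x:\re\langle e|x\rangle\ge\text{const}\}$. We call an integrable weight
$W\ge0$ on $(0,1)$ {\it admissible} if $W(t)\sqrt t\,(1-t)^{3/2-N}$ is
nondecreasing.

One elementary fact will be used twice. If $q>0$ and $c\ge0$, the inequality
$qv^2-2bv-c\le0$ implies $v\le v_+=(b+\sqrt{b^2+qc})/q$. If the coefficients
are random, with a joint law invariant under $b\to-b$, then
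\be\label{root}
\E v_+^2=\E\,\frac{2b^2+qc}{q^2}.
\ee

{\bf Lemma 2.} {\it Let $\epsilon=2\ln N/N$ and $5\epsilon\le s\le1/2$.
There is a random variable $\Theta\in(0,1]$, whose law depends only on $N$
and $s$, such that
\be\label{compare}
\int_0^1WG_A\,dt\le\int_0^1W(t)\Big[\Pr(\Theta\le t)+\frac3{N^2}\Big]dt
\ee
for every admissible $W$ and every set of rays $A$ of measure $s^m$.
Furthermore,
\be\label{mean}
\E\,\frac1\Theta\le\frac{1-s}{s-2\epsilon},
\ee
and $\Theta-s/(1-s)\to0$ in probability as $N\to\infty$, uniformly for $s$
bounded away from zero.}

{\bf Proof.} The real cap $\re\langle e|x\rangle\ge\sqrt{1-y}$ has measure
between $y^N/(4N)$ and $y^m$. The upper bound holds because it lies in a
complex cap. For the lower bound, its area exceeds the volume of its base,
a $(2N-1)$-dimensional ball of radius $\sqrt y$, while the area of $S$ is at
most $4N$ times the volume of the unit ball of that dimension. Now
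$y(1+\epsilon/y)^N\ge4N$ for $\epsilon\le y\le1-\epsilon$. Indeed, the left
side is at least $(1+\epsilon)^N/2$ if $y\ge1/2$, and at least
$\epsilon(1+2\epsilon)^N$ otherwise. Consequently, for such $y$, a real cap
of measure at most $y^m$ lies in the concentric cap
$\re\langle e|x\rangle\ge\sqrt{1-y-\epsilon}$.

For a uniform $y\in S$ with $\re\langle x|y\rangle>0$, the variable
$t=(\re\langle x|y\rangle)^2$ has density proportional to
$t^{-1/2}(1-t)^{N-3/2}$. So $\sigma(A)\int WG_A\,dt$ is an integral over
$A\times A^\circ$ to which the rearrangement inequality applies. Lemma~1
gives $\sigma(A^\circ)\le(1-s)^m$. We may therefore take $x$ uniform in a
real cap of measure $s^m$ around $e$, and replace the event
$y_t\in A^\circ$ by $\re\langle e|y_t\rangle\ge\sqrt{s-\epsilon}$.

Put $Y=1-(\re\langle e|x\rangle)^2$. The cap estimates give
$Y\le s+\epsilon$ and $\Pr(Y\le y)\le(y/s)^m$, whence $\E Y\ge s-1/N$.
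Moreover,
\be
\re\langle e|y_t\rangle=\sqrt{t(1-Y)}+w\sqrt{(1-t)Y},
\ee
where $w$ is independent of $Y$ and is distributed as a coordinate of a
random unit vector in $\mathbb R^{2N-1}$. We have $\E w^2=1/(2N-1)$, and the
standard cap bound~\cite{ball} gives
$\Pr(w^2>\epsilon)\le2e^{-(2N-1)\epsilon/2}\le3/N^2$.

Suppose that $w^2\le\epsilon$ and
$\re\langle e|y_t\rangle\ge\sqrt{s-\epsilon}$. Squaring and dividing by $t$,
we find that $v=\sqrt{(1-t)/t}$ satisfies $qv^2-2bv-c\le0$, with
\be
q=s-2\epsilon,\qquad b=w\sqrt{Y(1-Y)},\qquad c=1-Y-s+\epsilon\ge1-2s\ge0.
\ee
Hence $t\ge\Theta\equiv1/(1+v_+^2)$, which proves Eq.~(\ref{compare}).
Since $Y\le2q$, we have $\E b^2\le2q/N$. Equation~(\ref{root}) then gives
\be
1+\E v_+^2\le\frac{q+4/N+(1-2s+\epsilon+1/N)}q\le\frac{1-s}q .
\ee
Finally, $b\to0$ and $Y-s\to0$ in probability, uniformly in $s$. Thus
$1+v_+^2$ approaches $(1-s)/s$, as claimed. $\square$

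We now describe the communication scenario. Alice knows a pure state
$|\psi\rangle\in\mathbb C^N$, and Bob knows a measurement
$M=\{E_1,\dots,E_k\}$, with $E_i\ge0$ and $\sum_iE_i=1$. In
Ref.~\cite{montina}, $M$ is a {\it rank-$1$ test}
$\{|\phi\rangle\langle\phi|,1-|\phi\rangle\langle\phi|\}$. The parties share
a random variable $X$, independent of their inputs, in which we include
Alice's private randomness. Alice sends a binary string $K(\psi,X)$, taken
from a prefix-free code that may depend on $X$. Bob outputs $i$ with
probability $P(i|M,K,X)$. All these functions are jointly measurable. The
protocol is exact if
\be\label{exact}
\E_XP\big(i|M,K(\psi,X),X\big)=p_i\equiv\langle\psi|E_i|\psi\rangle
\ee
for every state and every allowed measurement. Its cost is
$\sup_\psi\E_X|K|$, where $|K|$ is the length of the string.

For the lower bounds, we draw $\psi$ from $\sigma$. Let $\Omega=\Omega_K(X)$
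be the set of states that produce the message $K$ for the given $X$.
Conditionally on $X$ and $K$, the state is uniform in $\Omega$. Define the
random variable $s$ by $\sigma(\Omega)=s^m$. The next lemma is essentially
the argument of Ref.~\cite{montina}.

{\bf Lemma 3.} {\it Consider an exact protocol for a family of measurements
that includes the rank-$1$ tests.
(i) $\E|K|\ge m\,\E\log_2(1/s)$.
(ii) Let $M$ be drawn with a law that depends only on $\psi$. Almost surely,
an outcome with effect $|\phi\rangle\langle\phi|$ occurs only if
$\phi\in\Omega^\circ$.
(iii) Almost surely, $s\le1/2$.}

{\bf Proof.} For fixed $X$, the messages have probabilities
$\sigma(\Omega_K(X))$, so (i) is the entropy bound for prefix-free codes.
For (ii), fix $M$ with $E_i=|\phi\rangle\langle\phi|$ and integrate
Eq.~(\ref{exact}) over the states orthogonal to $\phi$. The result is zero.
Hence, for almost every $X$, each of the countably many messages with
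$P(i|M,K,X)>0$ satisfies $\phi\in\Omega_K(X)^\circ$. Since $(\psi,M)$ is
independent of $X$, Fubini's theorem gives (ii). Taking $\phi=\psi$, we find
that $\psi\in\Omega^\circ$ almost surely. Thus
$\sigma(\Omega)\le\sigma(\Omega^\circ)$, and Lemma~1 gives (iii). $\square$

Parts (i) and (iii) reproduce the bound $2^n-1$. The improvement will come
from applying (ii) at every overlap.

For the upper bounds, we first show that an approximate protocol can be
made exact at little cost, provided that it never exceeds a Born probability
by more than a factor close to one. The correction is sampled with the
nested partitions of Ref.~\cite{castellano}.

{\bf Lemma 4.} {\it Suppose that a protocol of cost $C$ has outcome
probabilities $\tilde p_1,\dots,\tilde p_k$ that are Lipschitz in $\psi$ with
constant $\Lambda\ge2$. Suppose also that $(1-\delta)\tilde p_i\le p_i$ for
all inputs and outcomes, where $0<\delta<1$. Then there is an exact protocol
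of cost at most $C+O\big(\delta N\log(kN\Lambda/\delta)\big)$.}

{\bf Proof.} The numbers $r_i=[p_i-(1-\delta)\tilde p_i]/\delta$ form a
probability vector $r$, and each is Lipschitz with constant
$2\Lambda/\delta$. The parties run the given protocol with probability
$1-\delta$. Otherwise they sample from $r$ as follows.

They share an integer $j\ge1$, drawn with probability $2^{-j}$. Alice sends
$j+j_0$ binary digits of each of the $2N$ real coordinates of $\psi$. Here
$j_0=O(\log(kN\Lambda/\delta))$ is chosen so that each $r_i$ varies by at
most $2^{-j}/k$ over the states having these digits. Let $\ell^{(j)}$ be the
vector of the infima of the $r_i$ over those states. These vectors increase
with $j$, and the entries of $\ell^{(j)}$ sum to at least $1-2^{-j}$. Set
$L^{(0)}=0$, and let $L^{(j)}$ be the point of the segment from $L^{(j-1)}$
to $\ell^{(j)}$ whose entries sum to $1-2^{-j}$. By induction,
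$L^{(j-1)}\le L^{(j)}\le\ell^{(j)}\le r$ entrywise. Bob can compute
$L^{(1)},\dots,L^{(j)}$, and he samples from the probability vector
$2^j(L^{(j)}-L^{(j-1)})$. Averaged over $j$, his outcome has law
$\lim_jL^{(j)}$. This is a probability vector bounded by $r$, so it equals
$r$. The mean length of this message is $O(Nj_0)$. $\square$

Our approximate protocols send a random point of a cap, as in the
bounded-error model of Ref.~\cite{montina2013}, but the radius of the cap is
now random. Fix $\tau_0\in(0,1]$. The parties share a number $\tau$, uniform
in $(0,\tau_0)$, and set $s=\tau/(1+\tau)$. They also share a list of
independent uniform vectors of $S$. As in Ref.~\cite{steiner}, Alice sends a
position in the list, namely that of the first vector $z$ with
$|\langle z|\psi\rangle|^2\ge1-s$. This position has mean $s^{-m}$. She
sends its $\lceil m\log_2(1/s)\rceil$ lowest binary digits as they are and
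the remaining part in unary, using at most $m\log_2(1/s)+3$ bits on average.
The cost of this {\it cap message} is therefore at most
\be\label{capcost}
\frac m{\tau_0}\int_0^{\tau_0}\log_2\Big(1+\frac1\tau\Big)d\tau+3
=m\,g(1/\tau_0)+3,
\ee
where
\be
g(x)=(x+1)\log_2(x+1)-x\log_2x .
\ee
Up to a phase, Bob obtains
\be\label{z}
z=\sqrt{1-sV}\,\psi+\sqrt{sV}\,\zeta .
\ee
Here $\zeta$ is a uniform unit vector of $\psi^\perp$, the variable $V$ has
law $\Pr(V\le v)=v^m$ on $[0,1]$, and $\tau,V,\zeta$ are independent.

The Lipschitz condition of Lemma~4 holds for any rule by which Bob processes
$\tau$ and the ray of $z$. Indeed, take two caps of angular radius $r$, with
$\sin^2r=s$, whose centers are at an angle $\theta<r$. Their intersection
contains a cap of radius $r-\theta$. The total variation distance between
their uniform measures is thus at most
$1-[\sin(r-\theta)/\sin r]^{2m}\le2m\theta/\sqrt s$, and the last bound is
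trivial for $\theta\ge r$. Averaging over $\tau$ gives
$\Lambda=O(N/\sqrt{\tau_0})$.

We can now state the main result.

{\bf Theorem 1.} {\it The optimal cost $C(N)$ of exactly simulating the
transmission of an $N$-dimensional state followed by a rank-$1$ test
satisfies
\be
2N-O(\log^2N)\le C(N)\le2N+O(\log N).
\ee
For $n$ qubits, it lies between $2^{n+1}-O(n^2)$ and $2^{n+1}+O(n)$. The
lower bound also holds for the length averaged over a uniformly random
state.}

{\bf Proof of the lower bound.} Give Bob the test with $\phi=y_t$, built from
$x=\psi$ as in Eq.~(\ref{yt}). Since $|\langle\phi|\psi\rangle|^2\ge t$,
Lemma~3(ii) implies
\be\label{born}
\E\,G_\Omega(t)\ge t\qquad(0\le t\le1).
\ee
Define
\be
F(t)=\log_2\Big(1+\frac1{t+6\epsilon}\Big),\qquad
W(t)=-F'(t)=\frac1{(t+6\epsilon)(1+t+6\epsilon)\ln2}.
\ee
The weight $W$ is admissible, because the logarithmic derivative of
$W(t)\sqrt t\,(1-t)^{3/2-N}$ is at least $N-5/2-1/(6\epsilon)>0$. We claim
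that, whenever $s\le1/2$,
\be\label{cell}
F(1)+\int_0^1WG_\Omega\,dt\le\log_2\frac1s+\frac{3F(0)}{N^2}.
\ee
If $s<5\epsilon$, the left side is at most
$F(0)\le\log_2[1/(5\epsilon)]$, and the claim holds. Otherwise, by
Eq.~(\ref{compare}), it is at most $\E F(\Theta)+3F(0)/N^2$. The function
$x\mapsto F(1/x)=\log_2[1+x/(1+6\epsilon x)]$ is increasing and concave.
Jensen's inequality and Eq.~(\ref{mean}) give
\be
\E F(\Theta)\le F\Big(\frac{s-2\epsilon}{1-s}\Big)
\le\log_2\Big(1+\frac{1-s}s\Big)=\log_2\frac1s,
\ee
where we used $2\epsilon/(1-s)\le6\epsilon$. This proves Eq.~(\ref{cell}).

By Lemma~3(iii), we can average Eq.~(\ref{cell}) over $\Omega$. Using
Eq.~(\ref{born}) and integrating by parts, we obtain
\be
\E\log_2\frac1s\ge\int_0^1F(t)\,dt-\frac{3F(0)}{N^2}
=2-O\Big(\epsilon\log\frac1\epsilon\Big)=2-O\Big(\frac{\log^2N}N\Big).
\ee
Lemma~3(i) completes the proof. $\square$

{\bf Proof of the upper bound.} Alice sends the cap message with
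$\tau_0=1-1/(2N)$. Since $g(1)=2$, its cost is at most $2N+O(1)$. Bob
outputs $1$, the outcome $|\phi\rangle$, if $|\langle\phi|z\rangle|^2>s$,
and he outputs $2$ otherwise. Let $t=|\langle\phi|\psi\rangle|^2$. With a
suitable choice of phases,
\be
\langle\phi|z\rangle=\sqrt{t(1-sV)}+w\sqrt{(1-t)sV},
\ee
where $w$ is now a complex coordinate of a random unit vector in
$\mathbb C^m$.

Suppose that Bob outputs $1$, and put $v=\sqrt{sV/(1-sV)}$. Then
$|\sqrt t+vw\sqrt{1-t}|^2>v^2$. This is the inequality $qv^2-2bv-c<0$ with
\be
q=1-(1-t)|w|^2,\qquad b=\sqrt{t(1-t)}\,\re w,\qquad c=t.
\ee
The phase of $w$ is uniform, and $\Pr(1-|w|^2\le x)=x^{m-1}$.
Equation~(\ref{root}) thus gives
\be
\E v_+^2=t\,\E q^{-2}\le t\,\E(1-|w|^2)^{-2}=t\,\frac{m-1}{m-3}.
\ee
Also, $v^2=\tau V/[1+\tau(1-V)]\ge\tau V/(2-V)\ge\tau V^2$. So the output
$1$ requires $\tau<v_+^2/V^2$. Since $\tau$, $v_+$ and $V$ are independent,
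\be\label{yes}
\tilde p_1\le\frac{\E v_+^2\;\E V^{-2}}{\tau_0}
\le\frac{m(m-1)}{(m-2)(m-3)}\,\frac t{\tau_0}.
\ee

Suppose next that Bob outputs $2$. Then $\re\langle\phi|z\rangle\le\sqrt s$.
As $1-sV\ge1-s$, this implies $\sqrt t\le\sqrt\tau\,(1-Z)$, where
$Z=\sqrt{(1-t)V}\,\re w$. Therefore $\tau\ge t(1-Z)^{-2}\ge t+2tZ$. We have
$\E Z=0$ and $\E Z^2=(1-t)/(2N)$. Writing $x_+=\max(x,0)=(x+|x|)/2$ and using
the Cauchy-Schwarz inequality, we find
\be\label{no}
\tau_0\,\tilde p_2\le\E(\tau_0-t-2tZ)_+
\le\frac12\Big[\tau_0-t+\sqrt{(\tau_0-t)^2+2(1-t)/N}\Big]=1-t .
\ee
The last equality holds because the square root equals $1-t+1/(2N)$.

By Eqs.~(\ref{yes}) and (\ref{no}), Lemma~4 applies with $\delta$ of order
$1/N$ and $\Lambda=O(N)$. Making the protocol exact adds only $O(\log N)$
bits. $\square$

The same tools determine the cost when Bob may perform any measurement with
a fixed number of outcomes.

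{\bf Theorem 2.} {\it For every fixed $k\ge2$, the optimal cost of exactly
simulating all measurements with at most $k$ outcomes is
\be
C_k(N)=\big[k\log_2k-(k-1)\log_2(k-1)+o(1)\big]N .
\ee
The same formula holds if only projective measurements are allowed.}

In particular, arbitrary two-outcome measurements cost no more than rank-$1$
tests to leading order. The coefficient in the theorem is $g(k-1)$.

{\bf Proof of the lower bound.} Put $\tau=s/(1-s)$, with $s$ as in Lemma~3,
and fix $0<t_0<t_1<1/(k-1)$. Draw $t$ from the probability density $W$
proportional to $t^{-1/2}(1-t)^{N-3/2}$ on $[t_0,1]$, which is admissible.
Build $y_t$ from $x=\psi$, and let $t'=|\langle y_t|\psi\rangle|^2$. Both $t$
and $t'$ tend to $t_0$ in probability as $N\to\infty$.

When $t'\le1/(k-1)$, choose orthonormal vectors $\phi_1,\dots,\phi_{k-1}$
with $|\langle\phi_i|\psi\rangle|^2=t'$, and apply to them a uniformly random
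unitary that fixes $\psi$. Given $\psi$ and $t'$, the ray of each $\phi_i$
then has the same law as the ray of $y_t$. Bob measures the $k-1$ projectors
$|\phi_i\rangle\langle\phi_i|$ and their complement. The probability that
$t'\le1/(k-1)$ and one of the $\phi_i$ occurs tends to $(k-1)t_0$.
Lemma~3(ii), with a union bound on the event $\tau\ge t_1$, gives
\be
(k-1)t_0-o(1)\le\Pr(\tau<t_1)
+(k-1)\,\E\Big[{\bf1}_{\tau\ge t_1}\int_0^1WG_\Omega\,dt\Big].
\ee
The last term tends to zero by Lemma~2, because $\Theta$ concentrates at
$\tau\ge t_1$ and $t$ concentrates at $t_0$. Letting $t_0$ approach $t_1$,
and using monotonicity in $t_1$, we obtain
\be\label{tail}
\liminf_{N\to\infty}\Pr(\tau<t_1)\ge\min\{1,(k-1)t_1\}\qquad(t_1>0).
\ee
The right side is the distribution function of a uniform variable on
$(0,1/(k-1))$. Since
\be
\E\log_2\frac1s=\E\log_2\Big(1+\frac1\tau\Big)
=\int_0^\infty\frac{\Pr(\tau<t_1)}{t_1(1+t_1)\ln2}\,dt_1,
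\ee
Fatou's lemma gives $\liminf\E\log_2(1/s)\ge g(k-1)$. The bound follows from
Lemma~3(i). $\square$

{\bf Proof of the upper bound.} Set $\gamma=N^{-1/5}$ and $\eta=N^{-2/5}$.
Alice sends the cap message with $\tau_0=(1-\gamma)/(k-1)$. Write
$\tau=\tau_0u$, with $u$ uniform in $(0,1)$. Adding zero effects if
necessary, we assume that there are exactly $k$ outcomes. Bob computes
\be
\alpha_i=\frac{\tr E_i}N,\qquad\beta_i=\frac{1-\alpha_i}{k-1},\qquad
\hat p_i=\frac{\langle z|E_i|z\rangle-s\alpha_i}{1-s},\qquad
\ell_i=\hat p_i-\eta .
\ee
Both the $\beta_i$ and the $\hat p_i$ sum to one. His rule is an approximate
form of the standard maximal coupling of $\beta$ and $p$.
\begin{enumerate}
\item He draws $i$ with probability $\beta_i$, and outputs it if
$\ell_i>u\beta_i$.
\item Otherwise, he outputs $j$ with probability
$(\ell_j-\beta_j)_+/Q$, where $Q=\sum_i(\ell_i-\beta_i)_++4k\eta$.
\item With the remaining probability $4k\eta/Q$, he outputs an index $j$ that
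maximizes $\hat p_j-(1-\gamma)\beta_j$. This maximum is at least $\gamma/k$.
\end{enumerate}

Call a run good if $|\hat p_i-p_i|\le\eta$ for all $i$. The functions
$\re\langle\psi|E_i|\zeta\rangle$ and $\langle\zeta|E_i|\zeta\rangle$ are
$2$-Lipschitz in $\zeta$, with means $0$ and $\alpha_i+O(1/N)$. By L\'evy's
inequality~\cite{ledoux}, each deviates from its mean by more than $x$ with
probability at most $2e^{-c_0Nx^2}$, where $c_0>0$ is an absolute constant.
Moreover, $\Pr(V<1-x)\le e^{-mx}$. It follows from Eq.~(\ref{z}) that a run
fails to be good with probability at most
$\omega=O(e^{-c_1N^{1/5}})$, uniformly in the inputs, for some $c_1>0$.

In a good run, $p_i-2\eta\le\ell_i\le p_i$. The probability that the run is
good and step~1 outputs $j$ is therefore at most $\min(\beta_j,p_j)$. Let
$d=\sum_i(p_i-\beta_i)_+=\sum_i(\beta_i-p_i)_+$. The probability that the
run is good and goes past step~1 is at most
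\be
\sum_i(\beta_i-p_i+2\eta)_+\le d+2k\eta,
\ee
and every good run has $Q\ge d+2k\eta$. Thus, good runs contribute at most
$(p_j-\beta_j)_+$ to the output $j$ through step~2, and at most $4k\eta$
through step~3. The latter contribution vanishes unless
$p_j\ge\gamma/k-\eta\ge\gamma/(2k)$. Altogether,
\be\label{almost}
\tilde p_j\le p_j\,(1+8k^2\eta/\gamma)+\omega .
\ee

It remains to absorb the additive term $\omega$. In every run, good or not,
each of the three steps can output $j$ only if
\be
\hat p_j\ge(1-\gamma)u\beta_j+\eta=\tau(1-\alpha_j)+\eta .
\ee
This implies $\langle z|E_j|z\rangle\ge s+\eta/2$. On the other hand,
Eq.~(\ref{z}) and the triangle inequality give
$\langle z|E_j|z\rangle\le(\sqrt{p_j}+\sqrt s)^2\le s+3\sqrt{p_j}$. Hence
$\tilde p_j=0$ unless $p_j\ge\eta^2/36$, and $\omega$ can be replaced by
$36\omega p_j/\eta^2$ in Eq.~(\ref{almost}). Lemma~4 now applies with
$\delta$ of order $N^{-1/5}$. By Eq.~(\ref{capcost}), the resulting exact
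protocol costs at most $g(k-1)N+O(N^{4/5}\log N)$. $\square$

The proof constrains the whole distribution of the length, and not only its
mean. By Kraft's inequality, the probability that
$|K|\le m\log_2(1/s)-\sqrt N$ is at most $2^{-\sqrt N}$. For a uniformly
random state, Eq.~(\ref{tail}) then gives
\be
\liminf_{N\to\infty}\Pr\big(|K|>xN\big)\ge\frac{k-1}{2^x-1}
\qquad(x\ge\log_2k).
\ee
Our protocols attain this limit for all $x$ at once, since their length
divided by $N$ converges in law to $\log_2[1+(k-1)/u]$. For $k=2$ the
argument uses only rank-$1$ tests. In Montina's scenario, for example, the
asymptotic fraction of runs with more than $2N$ bits is at least one third.

As in Ref.~\cite{montina}, there is a consequence for entangled states. Let
Alice and Bob share $n$ ebits. Alice measures in an arbitrary orthonormal
basis and Bob performs a rank-$1$ test.

{\bf Corollary.} {\it The optimal average communication from Alice to Bob
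for exactly simulating the joint distribution of their outcomes lies between
$2^{n+1}-O(n^2)$ and $2^{n+1}+O(n)$.}

{\bf Proof.} For the upper bound, Alice draws her outcome and applies
Theorem~1 to Bob's conditional state. For the lower bound, we convert a
protocol for entanglement into one for the channel, following
Ref.~\cite{montina2011}. Given $\psi$, Alice chooses a uniform index $j$ and
a uniformly random basis whose $j$th vector is the complex conjugate of
$\psi$. She runs her part of the protocol on independent copies of the shared
randomness until her outcome is $j$, which has probability $1/N$ in each
trial. She sends the number of the successful trial, using at most $n+3$ bits
on average, followed by the message of that trial. Bob's output then has the
Born distribution of $\psi$. If $\psi$ is uniform, the basis is uniform and
independent of $j$, so averaging over $j$ removes the conditioning on Alice's
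outcome. The mean length of the forwarded message is therefore at most the
cost of the original protocol. The last assertion of Theorem~1 gives the
result. $\square$

In conclusion, an exact classical simulation of $n$ qubits followed by a
rank-$1$ test takes $2^{n+1}$ bits on average, up to a term polynomial in
$n$. The double cap bound accounts for half of this amount, and the other
half is forced by the Born rule at intermediate overlaps. With a fixed number
$k$ of outcomes, the cost per dimension is $g(k-1)$. We have not optimized
the constants for small $n$, and the exact order of the correction in
Theorem~1 remains open.

\end{document}
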